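\documentclass[12pt,twoside,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{defin}{Definition}[section]
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corollary}[defin]{Corollary}
\newtheorem{remark}[defin]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\sob}{W^{1,p}_0(\Omega)}
\newcommand{\eps}{\varepsilon}
\newcommand{\hF}{\widehat F}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[H\"older stability with measure data]{H\"older stability and instability results for nonlinear elliptic equations with measure data}
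\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the solution to a nonlinear elliptic problem modeled on
$$\begin{cases}-\Delta_p u=\mu&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{cases}$$
depends H\"older continuously on the measure $\mu\ge0$ in the Wasserstein distance. Here $\Omega\subset\RR^N$ is open and bounded, $1<p\le N$, and $\mu$ is supported in a fixed compact set and may charge sets of zero $p$-capacity. A H\"older estimate holds for all operators of $p$-laplacian type with measurable coefficients if and only if $p=2$ or $N-1<p\le4$. For the $p$-laplacian itself, with $p\ne2$, it fails whenever $p\le N-1$, and for every $p\le N$ if signed measures are allowed. We also give an application to problems with a singular lower order term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with a short account of what is known about the problem
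\begin{equation}\label{pbintro}
\begin{cases}-\Delta_p u=\mu&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{cases}
\end{equation}
where $\Omega\subset\RR^N$ ($N\ge2$) is open and bounded, $1<p\le N$ and $\mu$ is a bounded Radon measure.

The linear case was solved by duality in \cite{st}. For $p\neq2$, solutions were built by approximation in \cite{bg}. Uniqueness, in suitable classes, was obtained in \cite{b6} for $L^1$ data, in \cite{bgo} for measures which are diffuse with respect to the $p$-capacity, and in \cite{gis} for $p=N$. Renormalized solutions for general measures were introduced in \cite{dmop}, where their uniqueness was left open. The same obstacle appears in \cite{ddo} for the singular equation $-\Delta_pu=H(u)\mu$: existence is proved there also in presence of a concentrated part, and uniqueness only in its absence.

The uniqueness problem for \eqref{pbintro} has just been settled. Hara \cite{ha} treats the $p$-laplacian. De Filippis, Kuusi and Mingione \cite{dkm} treat asymptotically homogeneous operators with $p>2$, and they also prove that the solution is continuous with respect to the weak convergence of the data.

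These results are qualitative, and the part of well-posedness that they leave open is how fast the solutions converge. If $\mu$ is mollified, discretized or sampled, the error is small in the Wasserstein distance but not in total variation, so that the classical estimates by truncation say nothing. For linear equations duality gives an algebraic rate (see \cite{bc} for an application to Poisson learning). As far as we know, no such rate was available for any $p\ne2$ with $p\le N$.

Here we prove that, for nonnegative data and operators with measurable coefficients, \emph{the solution depends H\"older continuously on the datum if $N-1<p\le4$}. In particular this covers every exponent $p\le N$ in the plane, and $2\le p\le3$ in dimension three. No homogeneity of the operator is needed. We also prove that, apart from the case $p=2$, each of the three restrictions $\mu\ge0$, $p>N-1$ and $p\le4$ is necessary. The first two are needed already for the $p$-laplacian.

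The proof rests on a H\"older estimate for the equation linearized at $u$, whose ellipticity is given by $|\nabla u|^{p-2}$. Estimates of this kind are known when the datum is positive and regular \cite{ds}, or when $\nabla u$ is nondegenerate \cite{ln}. In our case $\nabla u$ may vanish on open sets and blow up on a dense set. We run the De Giorgi method on superlevel sets of $u$ instead of balls, and we replace the Sobolev and Poincar\'e inequalities by a quantitative form of the div--curl lemma of \cite{mu}. This works only at scales at which $u$ grows enough towards the center. Their selection is related to the choice of record radii in \cite{dkm}, although we need a positive proportion of all the scales. The counterexamples exploit the fact that a set on which $\nabla u=0$ acts on small perturbations as a perfect conductor if $p<2$ and as an insulator if $p>2$.

The paper is organized as follows. Section \ref{sec:not} collects notations and tools, and Section \ref{sec:main} contains the statements. In Section \ref{sec:lin} we study the linearized equation. In Section \ref{sec:app} we estimate the effect of a mollification of the datum, and in Section \ref{sec:proof} we deduce the stability results. Sections \ref{sec:counter} and \ref{sec:four} contain the counterexamples.

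\section{Notations and preliminaries}\label{sec:not}

We write $C,c$ for positive constants and $\theta$ for exponents in $(0,1]$. All of them may vary from one formula to the next, and $X\approx Y$ means $cX\le Y\le CX$. We set $T_k(s)=\max(-k,\min(s,k))$ and
$$D(\xi,\xi')=(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2 .$$
A bounded measure is decomposed as $\mu=\mu_d+\mu_c$, with $\mu_d$ diffuse and $\mu_c$ concentrated on a set of zero $p$-capacity. We compare data by means of the norm
$$\|\mu\|_*=\sup\Big\{\int\varphi\,d\mu:\ \varphi\in C^1(\RR^N),\ |\varphi|\le1,\ |\nabla\varphi|\le1\Big\}.$$
On probability measures in $\Omega$ it induces a distance equivalent to the $1$-Wasserstein one. We compare solutions by means of
$$\dd(u,v)=\io\big(|u-v|^{p-1}+|\nabla u-\nabla v|^{p-1}\big),\qquad \ee(u,v)=\io\min(|u-v|,1).$$
Basic facts on capacities, capacitary potentials and $p$-harmonic functions can be found in \cite{hkm}.

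\begin{defin}
Let $c_*>0$ be fixed and let $0<\delta\le1$. A Lipschitz function $u$ on a ball is a \emph{$\delta$-supersolution} with flux $F$ if, setting $\omega=(\delta+|\nabla u|)^{p-2}$,
$$F\cdot\nabla u\ge c_*\,\omega|\nabla u|^2,\qquad |F|\le c_*^{-1}\omega|\nabla u|,\qquad -\dive F\ge0.$$
\end{defin}
In this case $(u(x_0+\rho x)-b)/h$ is a $(\delta\rho/h)$-supersolution, with the same $c_*$, whenever $h\ge\delta\rho$.

\begin{lemma}\label{harnack}
Let $u\ge0$ be a $\delta$-supersolution in $B_{4\rho}$ and let $h=\inf_{B_\rho}u+\delta\rho$. There is $C_0=C_0(N,p,c_*)\ge1$ such that:
\begin{itemize}
\item[i)] $(-\dive F)(B_\rho)\le C_0h^{p-1}\rho^{N-p}$;
\item[ii)] if $p>N-1$ and $u\ge t$ on a connected subset of $\overline B_{2\rho}$ of diameter at least $\rho/4$, then $t\le C_0h$.
\end{itemize}
\end{lemma}
\begin{proof}
By scaling, $\rho=h=1$. We have $F\cdot\nabla u\ge c|\nabla u|^p-C$ and $|F|\le C(1+|\nabla u|^{p-1})$. The weak Harnack inequality \cite[Theorem 1.2]{t} gives $\int_{B_{7/2}}(1+u)^q\le C$ for some $q>p-1$. Testing with $\zeta^p(1+u)^{-b}$, where $\zeta$ is a cut-off function and $0<b\le p-1$, we get
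$$\int_{B_3}|\nabla u|^p(1+u)^{-1-b}\le C(b).$$
For small $b$ the H\"older inequality yields $\int_{B_3}|F|\le C$, and i) follows. For $b=p-1$ we find that $\log(1+u)$ is bounded in $W^{1,p}(B_3)$. By the Fubini Theorem, it is bounded in $W^{1,p}(B_3\cap\Pi)$ for some hyperplane $\Pi$ meeting the connected set. The Morrey embedding in dimension $N-1$ gives ii).
\end{proof}
The proof of i) also works for supersolutions in $W^{1,p}$ with $\delta=0$.

\begin{lemma}\label{matrix}
Let $\xi,F$ be measurable vector fields with $F\cdot\xi\ge c|\xi|^p$ and $|F|\le C|\xi|^{p-1}$. Then $F=(\mathsf M\xi\cdot\xi)^{\frac{p-2}2}\mathsf M\xi$ for a symmetric, bounded and uniformly elliptic matrix field $\mathsf M$.
\end{lemma}
\begin{proof}
Take $\mathsf M=(F\cdot\xi)^{\frac2p-2}F\otimes F+I-|\xi|^{-2}\xi\otimes\xi$ where $\xi\ne0$, and $\mathsf M=I$ elsewhere.
\end{proof}
Thanks to Lemma \ref{matrix}, the potential estimate \cite[Theorem 1.6]{km} reads as follows.
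\begin{lemma}\label{wolff}
Let $0\le u\in W^{1,p}(B_{3R}(x))$ be continuous. Assume that $F\cdot\nabla u\ge c|\nabla u|^p$, $|F|\le C|\nabla u|^{p-1}$ and $\mu=-\dive F\ge0$. Then
$$u(x)\le C\inf_{B_R(x)}u+C\int_0^{2R}\big(\rho^{p-N}\mu(B_\rho(x))\big)^{\frac1{p-1}}\frac{d\rho}\rho .$$
\end{lemma}

\section{Main assumptions and results}\label{sec:main}

Let $1<p\le N$. We deal with the problem
\begin{equation}\label{pb}
\begin{cases}-\dive(a(x,\nabla u))=\mu&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{cases}
\end{equation}
where $a$ is a Carath\'eodory function such that, for some $\alpha,\beta>0$,
\begin{align}
&(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi')\ge\alpha D(\xi,\xi'),\label{a1}\\
&|a(x,\xi)-a(x,\xi')|\le\beta(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|,\qquad a(x,0)=0.\label{a2}
\end{align}
For nonnegative data, the notion of solution of \cite[Definition 2.29]{dmop} takes the following form.

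\begin{defin}\label{ren}
Let $\mu\ge0$ be a bounded measure. A function $u\ge0$, finite $\capa_p$-almost everywhere, is a \emph{renormalized solution} to \eqref{pb} if, for every $k>0$, $T_k(u)\in\sob$ and
$$-\dive(a(x,\nabla T_k(u)))=\mu_d\lfloor_{\{u<k\}}+\lambda_k,$$
where the measures $\lambda_k\ge0$ are diffuse, are concentrated on $\{u=k\}$ and converge narrowly to $\mu_c$.
\end{defin}
Such a solution exists by \cite[Theorem 3.1]{dmop}.

\begin{defin}\label{stable}
Problem \eqref{pb} is \emph{H\"older stable} if, for every compact set $K\subset\Omega$ and every $M>0$, there are $C,\theta>0$ such that
\begin{equation}\label{holder}
\dd(u,v)\le C\|\mu-\nu\|_*^\theta
\end{equation}
whenever $u,v$ are renormalized solutions with nonnegative data $\mu,\nu$ supported in $K$ and of mass at most $M$.
\end{defin}

Our results are the following.

\begin{theorem}\label{teostab}
Let $a$ satisfy \eqref{a1}, \eqref{a2}, and let either $p=2$ or $N-1<p\le4$. Then problem \eqref{pb} is H\"older stable. More precisely, there is $\theta=\theta(N,p,\alpha,\beta)>0$ with the following property. If $u,v$ are renormalized solutions with nonnegative data $\mu,\nu$ of mass at most $M$, then for every compact set $K\subset\Omega$
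\begin{equation}\label{main}
\dd(u,v)\le C_K\|\mu-\nu\|_*^\theta+C\big((\mu+\nu)(\Omega\setminus K)\big)^\theta .
\end{equation}
Here $C$ depends only on $N,p,\alpha,\beta,M,\Omega$, while $C_K$ depends also on $K$.
\end{theorem}

\begin{theorem}\label{teoinstab}
Let $a(x,\xi)=|\xi|^{p-2}\xi$ with $p\ne2$, and let $\Omega$ be any nonempty bounded open set.
\begin{itemize}
\item[i)] If $p\le N-1$, problem \eqref{pb} is not H\"older stable.
\item[ii)] For every $p\le N$ there is a compact set $K\subset\Omega$ such that no estimate \eqref{holder} holds for signed data supported in $K$ and of total variation at most one.
\end{itemize}
\end{theorem}

\begin{theorem}\label{teofour}
Let $4<p\le N$. There are a bounded domain $\Omega$ and a symmetric, bounded, uniformly elliptic matrix field $\mathsf M$ such that problem \eqref{pb}, with $a(x,\xi)=(\mathsf M(x)\xi\cdot\xi)^{\frac{p-2}2}\mathsf M(x)\xi$, is not H\"older stable.
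\end{theorem}

\begin{remark}
Hence, for $1<p\le N$, all the problems \eqref{pb} are H\"older stable if and only if $p=2$ or $N-1<p\le4$. For the $p$-laplacian itself the answer is complete if $N\le4$. We do not know it when $N\ge5$ and $N-1<p\le N$. All the solutions in our counterexamples have finite energy, so the instability does not depend on the notion of solution.
\end{remark}

\begin{remark}
Under the assumptions of Theorem \ref{teostab}, any approximation which moves the mass of a compactly supported datum by at most $r$ produces an error $O(r^\theta)$. Moreover, taking $\mu=\nu$ in \eqref{main} and letting $K$ exhaust $\Omega$, we obtain uniqueness for all nonnegative data. The proof does not use \cite{dkm,ha} and needs no asymptotic homogeneity of $a$.
\end{remark}

Finally we consider the singular problem of \cite{ddo},
\begin{equation}\label{pbsing}
\begin{cases}-\dive(a(x,\nabla u))=H(u)(f+\mu_c)&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega.\end{cases}
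\end{equation}
We assume that $H:(0,\infty)\to(0,\infty)$ is non-increasing and is Lipschitz on $[s,\infty)$ for each $s>0$, with no restriction at the origin. A solution is a positive function $u$, with $H(u)f\in L^1(\Omega)$, which solves \eqref{pb} in the renormalized sense with datum $H(u)f+H(\infty)\mu_c$.

\begin{corollary}\label{corsing}
Let $a,p$ be as in Theorem \ref{teostab}, and let $0\le f\in L^m(\Omega)$, $m>1$, be supported in a compact set $K\subset\Omega$. Let $u,v$ solve \eqref{pbsing} with nonnegative concentrated measures $\mu_c,\nu_c$ supported in $K$ and of mass at most $M$. Then $\dd(u,v)\le C\|\mu_c-\nu_c\|_*^\theta$, with $C,\theta$ independent of $\mu_c,\nu_c,u,v$.
\end{corollary}

\section{The linearized equation}\label{sec:lin}

In this section $N-1<p\le\min(N,4)$ and $p\neq2$. Thus either $N=2$ and $p<2$, or $N\ge3$ and $2<p\le4$. Let $u$ be a $\delta$-supersolution with flux $F$, let $\omega=(\delta+|\nabla u|)^{p-2}$, and let $\phi$ be a locally Lipschitz solution, in the same ball, to
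\begin{equation}\label{lin}
\dive(\mathsf A\nabla\phi)=0,\qquad\text{where}\quad \mathsf A\xi\cdot\xi\ge c_*\omega|\xi|^2,\quad|\mathsf A|\le c_*^{-1}\omega .
\end{equation}
This equation is uniformly elliptic, so the maximum principle holds. Our constants, however, will not depend on $\delta$ or on the Lipschitz constant of $u$.

We first work at a single scale. Up to Lemma \ref{onescale} we fix $0<\kappa\le\frac12$, on which the constants may depend, and we assume that
\begin{equation}\label{good}
\begin{gathered}
u\ge0\ \text{ in }B_4,\qquad u\ge4\ \text{ in }B_\kappa,\\
\text{the component of $\{u>1\}$ containing the origin lies in }B_1.
\end{gathered}
\end{equation}
For $0\le t<4$ let $U_t$ be the component of $\{u>t\}$ containing the origin. We flatten all the other peaks of $u$ by setting
$$v(x)=\min\Big(4,\ \sup_{\Gamma}\min_\Gamma u\Big),$$
where $\Gamma$ runs over the paths joining $0$ to $x$ in $B_4$. Then $0\le v\le u$ and $\{v>t\}=U_t$. We define
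$$\hF=\chi_{\{v=u\}}F,\qquad\hmu=-\dive\hF,\qquad dm=\omega|\nabla v|^2dx .$$

\begin{lemma}\label{flat}
The function $v$ is a $\delta$-supersolution with flux $\hF$, and $m(B_2)+\hmu(B_2)\le C$. Moreover there is $\gamma\in(0,1)$ such that, for $x\in B_2$ and $\rho\le1$,
\begin{equation}\label{morrey}
\osc_{B_\rho(x)}v\le C\rho^\gamma,\qquad\int_{B_\rho(x)}|\nabla v|^p\le C\rho^{N-p+\gamma p}.
\end{equation}
\end{lemma}
\begin{proof}
Adding a segment to a path we see that $v(y)\ge\min(v(x),\min_{[x,y]}u)$. Hence $v$ is Lipschitz, and it is locally constant on the open set $\{v<u\}$. Thus $\nabla v=\chi_{\{v=u\}}\nabla u$ and $F\cdot\nabla(u-v)\ge0$. We test $-\dive F\ge0$ with $\zeta(1-(u-v)/s)^+$, where $0\le\zeta\in C^1_c(B_4)$, and we let $s\to0$. This gives $\int\hF\cdot\nabla\zeta\ge0$.

Let $\rho\le\kappa$ and $0\le t<\sup_{B_\rho(x)}v$. The set $U_t$ is connected, meets $B_\rho(x)$ and contains $B_\kappa$. So it contains a path in $B_{2\rho}(x)$ of diameter at least $\rho/4$. Applying Lemma \ref{harnack} ii) to $v-\inf_{B_{4\rho}(x)}v$ we deduce
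$$\osc_{B_\rho(x)}v\le(1-C_0^{-1})\osc_{B_{4\rho}(x)}v+\rho,$$
which yields the first estimate in \eqref{morrey}. The other estimates follow from the Caccioppoli inequality, that is, by testing with $\zeta^p(\sup_{\supp\zeta}v-v)$.
\end{proof}

We will often use the identity
\begin{equation}\label{parts}
\int\psi\,\hF\cdot\nabla y=\int\psi y\,d\hmu-\int y\,\hF\cdot\nabla\psi,
\end{equation}
valid for continuous Sobolev functions whose product has compact support. We also use that, for every measurable set $E$,
\begin{equation}\label{cs}
\int_E|\hF||\nabla\psi|\le C\,m(E)^{\frac12}\Big(\int_E\omega|\nabla\psi|^2\Big)^{\frac12}.
\end{equation}
The next lemma is the only place where $p\le4$ is needed.

\begin{lemma}\label{hodge}
Let $2<p\le4$, let $1<t_1<t_2\le4$ and let $\psi:U_1\to[0,1]$ be locally Lipschitz. Set
$$E=\{\psi>0\}\cap\{t_1<v<t_2\},\qquad G=\chi_E\,\psi\nabla v,\qquad\mathcal E=\int_E\omega|\nabla\psi|^2 .$$
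Then $G=\nabla z+X$ in $\RR^N$, where, for some $\gamma_1>0$,
\begin{gather}
\|z\|_{C^{0,\gamma}(\RR^N)}\le C,\qquad\|z\|_\infty\le Cm(E)^{\gamma_1},\label{z}\\
\mathcal N:=\int\big(\delta^{p-2}|X|^2+|X|^p\big)\le Cm(E)^{\gamma_1}\big(\mathcal E^{\frac12}m(E)^{\frac12}+\mathcal E^{\frac p4}m(E)^{1-\frac p4}\big).\label{X}
\end{gather}
Moreover, for every measurable set $E'\subset B_2$,
\begin{equation}\label{FX}
\int_{E'}|\hF||X|\le C\big(m(E')^{\frac12}\mathcal N^{\frac12}+m(E')^{\frac1{p'}}\mathcal N^{\frac1p}\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Delta^{-1}$ denote the convolution with the fundamental solution. We set $z=\Delta^{-1}\dive G$, $Z_{ij}=\Delta^{-1}(\partial_jG_i-\partial_iG_j)$ and $X_i=\sum_j\partial_jZ_{ij}$, so that $G=\nabla z+X$. The field $G$ is supported in $B_1$. By \eqref{morrey}, $\int_{B_\rho}|G|\le C\rho^{N-1+\gamma}$ for every ball of radius $\rho$. This gives the H\"older bound for $z$ and, for $\rho\le1$,
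$$|z(x)|+|Z(x)|\le C\int\frac{|G(y)|}{|x-y|^{N-1}}\,dy\le C\big(\rho^\gamma+\rho^{1-N}m(E)^{\frac1p}\big).$$
Optimizing in $\rho$ we get $\|z\|_\infty+\|Z\|_\infty\le Cm(E)^{\gamma_1}$.

Since $G$ is the product of $\psi$ and the gradient of a truncation of $v$, we have $|\curl G|\le C\chi_E|\nabla\psi||\nabla v|$. We observe that
$$\big(|\nabla\psi||\nabla v|\big)^{\frac p2}=\big(|\nabla v|^{p-2}|\nabla\psi|^2\big)^{\frac p4}\big(|\nabla v|^p\big)^{1-\frac p4}.$$
The H\"older inequality then yields
$$\int|\curl G|^{\frac p2}\le C\mathcal E^{\frac p4}m(E)^{1-\frac p4},\qquad\delta^{p-2}\int|\curl G|\le C\mathcal E^{\frac12}m(E)^{\frac12}.$$
An integration by parts gives $\int|\nabla Z|^2\le C\|Z\|_\infty\int|\curl G|$. As $p/2>1$, the Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities give
$$\int|\nabla Z|^p\le C\|Z\|_\infty^{\frac p2}\int|\nabla^2Z|^{\frac p2}\le C\|Z\|_\infty^{\frac p2}\int|\curl G|^{\frac p2}.$$
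This proves \eqref{X}. Finally, \eqref{FX} follows from $|\hF|\le C(\delta^{p-2}|\nabla v|+|\nabla v|^{p-1})$.
\end{proof}

We can now prove the two lemmas of the De Giorgi method, with respect to the measure $m$.

\begin{lemma}\label{dg1}
Let $2<p\le4$. There is $\eta_0>0$ with the following property. If $y$ solves \eqref{lin}, $y\le1$ in $B_1$ and $m(U_2\cap\{y>0\})\le\eta_0$, then $y\le\frac12$ in $U_3$.
\end{lemma}
\begin{proof}
Let $\psi$ be Lipschitz, with values in $[0,1]$ and equal to zero outside $U_2$. We use Lemma \ref{hodge} with $t_1=2$ and $t_2=4$, so that $m(E)=m(\{\psi>0\})$. By \eqref{parts}, and since $\int\psi\,d\hmu=\int\hF\cdot\nabla\psi$,
$$c_*\int\psi^2dm\le\int\psi\hF\cdot(\nabla z+X)\le2\|z\|_\infty\int_E|\hF||\nabla\psi|+\int_E|\hF||X|.$$
By \eqref{cs}--\eqref{FX} we obtain, with $\gamma_2=\gamma_1/p$,
\begin{equation}\label{sobolev}
\int\psi^2dm\le Cm(E)^{\gamma_2}\big(m(E)+\mathcal E\big).
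\end{equation}
On the other hand, let $\zeta$ be Lipschitz and equal to zero on $[0,2]$. Testing \eqref{lin} with $\zeta(v)^2(y-l)^+$ we get
\begin{equation}\label{cacc}
\int\zeta(v)^2\omega|\nabla(y-l)^+|^2\le C\int\zeta'(v)^2\big((y-l)^+\big)^2dm .
\end{equation}
Let $s_k=3-2^{-k}$, $l_k=(1-2^{-k})/2$, $E_k=U_{s_k}\cap\{y>l_k\}$ and
$$\psi=T_1\big(2^{k+1}(v-s_k)^+\big)\,T_1\big(2^{k+2}(y-l_k)^+\big).$$
Then $\{\psi>0\}=E_k$ and $\psi=1$ on $E_{k+1}$. Hence \eqref{sobolev} and \eqref{cacc} give $m(E_{k+1})\le C16^km(E_k)^{1+\gamma_2}$. If $\eta_0$ is small we conclude that $m(U_3\cap\{y>\frac12\})=0$.

By \eqref{cacc} with $\zeta(v)=(v-3)^+$, the function $(y-\frac12)^+$ is constant on the connected set $U_3$. Since $m(U_3)>0$, the constant is zero.
\end{proof}

\begin{lemma}\label{dg2}
Let $2<p\le4$. There is $\eta_1>0$ with the following property. If $\psi_1,\psi_2:U_1\to[0,1]$ are locally Lipschitz, $\psi_1\psi_2=0$ and $\int_{U_{5/4}}\omega|\nabla\psi_i|^2\le\eta_1$ for $i=1,2$, then $\int_{U_2}\psi_i\,dm\le\eta_0$ for at least one index $i$.
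\end{lemma}
\begin{proof}
Let $0<s\le\frac1{16}$. We denote by $o(1)$ any quantity that tends to zero with $\eta_1$ for fixed $s$, uniformly in all the other data. By averaging, there is $t\in[\frac32,\frac74]$ such that
\begin{equation}\label{band}
\hmu(\{|v-t|\le2s\})\le Cs .
\end{equation}
Let $y=T_{2s}((v-t+s)^+)$. Then $m(\{|v-t|<s\})\le C\int y\,d\hmu\le Cs$. So Lemma \ref{hodge} gives
$$G:=\psi_1\nabla y=\nabla z+X,\qquad\|z\|_\infty\le Cs^{\gamma_1},\qquad\mathcal N=o(1).$$

The set $U=U_{t+2s}$ is connected. The same is true for $V=B_2\cap\{v<t-2s\}$. Indeed $V$ contains $B_2\setminus B_1$ and, by the minimum principle for $v$, it has no component contained in $B_1$. By \eqref{morrey}, each point of $U\cup V$ is the center of a ball of radius $cs^{1/\gamma}$ on which $G=0$, that is $\nabla z=-X$. The Poincar\'e inequality and the H\"older bound in \eqref{z} show that the oscillation of $z$ on such a ball is $o(1)$. Each of the connected sets $U,V$ is covered by at most $C(s)$ of these balls. Hence, after subtracting a constant from $z$,
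$$z=o(1)\ \text{ on }V,\qquad z=z_0+o(1)\ \text{ on }U,\qquad|z_0|+\|z\|_\infty\le Cs^{\gamma_1},$$
for some constant $z_0$.

Let $\Phi(\psi)=\int_U\psi\,d\hmu$ and $\zeta=T_1(8(v-\frac54)^+)$. Note that $\zeta=1$ on $\{v\ge t-2s\}$. For $\psi=1$ and for $\psi=\psi_2$, using \eqref{parts}, \eqref{cs}, \eqref{FX} and \eqref{band}, we find
\begin{align*}
\int\psi\hF\cdot G&=\int\zeta\psi\,\hF\cdot\nabla z+o(1)=\int\zeta\psi z\,d\hmu+o(1)\\
&=z_0\Phi(\psi)+O(s^{1+\gamma_1})+o(1).
\end{align*}
If $\psi=\psi_2$ the left hand side is zero. If $\psi=1$ it equals $\int\psi_1y\,d\hmu+o(1)$ by \eqref{parts}, and $y=2s$ on $U$. Therefore
$$|z_0|\Phi(\psi_2)\le Cs^{1+\gamma_1}+o(1),\qquad 2s\,\Phi(\psi_1)\le C|z_0|+Cs^{1+\gamma_1}+o(1).$$
It follows that $\Phi(\psi_1)\Phi(\psi_2)\le Cs^{\gamma_1}+o(1)$. Finally, again by \eqref{parts},
$$c_*\int_{U_2}\psi_i\,dm\le\int\psi_i\hF\cdot\nabla(v-2)^+\le2\Phi(\psi_i)+o(1).$$
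It suffices to choose first $s$ and then $\eta_1$ small enough.
\end{proof}

\begin{lemma}\label{onescale}
If \eqref{good} holds, then $\osc_{B_{\kappa/4}}\phi\le(1-c)\osc_{B_1}\phi$.
\end{lemma}
\begin{proof}
We may assume that $\inf_{B_1}\phi=0$ and $\sup_{B_1}\phi=1$, so that $0<\phi<1$ in $B_1$. We test \eqref{lin} with $\zeta^2/\phi$ and with $\zeta^2/(1-\phi)$, where $\zeta=T_1(8(v-\frac98)^+)$. This gives
\begin{equation}\label{log}
\int_{U_{5/4}}\omega\big(|\nabla\log\phi|^2+|\nabla\log(1-\phi)|^2\big)\le Cm(B_1)\le C.
\end{equation}

Let $p>2$. For a fixed large $n$, Lemma \ref{dg2} applies to
$$\psi_1=T_1\Big(\frac1n\log^+\frac1{2\phi}\Big),\qquad\psi_2=T_1\Big(\frac1n\log^+\frac1{2(1-\phi)}\Big).$$
Possibly replacing $\phi$ with $1-\phi$, we get $m(U_2\cap\{2\phi<e^{-n}\})\le\eta_0$. Lemma \ref{dg1} with $y=1-2e^n\phi$ then gives $\phi\ge e^{-n}/4$ in $U_3\supset B_\kappa$.

Let now $N=2$ and $p<2$. By \eqref{good}, $\inf_{B_1}u\le1$. As in Lemma \ref{harnack}, $\log(1+u)$ is then bounded in $W^{1,p}(B_3)$. So there is a circle $S=\partial B_r$, with $\kappa/2<r<\kappa$, on which $\log(1+u)$ is bounded in $W^{1,p}(S)$ and $\int_S\omega|\nabla\log\phi|^2\le C$. In particular $u\le C$ on $S$ and $\int_S\omega^{-1}\le\int_S(1+|\nabla u|)^p\le C$. Hence $\int_S|\nabla\log\phi|\le C$, which gives $\min_S\phi\ge c\max_S\phi$. The maximum principle concludes the proof.
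\end{proof}

Now we drop \eqref{good} and we count the scales at which it holds.

\begin{lemma}\label{decay}
Let $u\ge0$ be a $\delta$-supersolution in $B_R$, let $\mu=-\dive F$ and let $\phi$ solve \eqref{lin}. There are $C,\theta_0,\theta_1>0$, depending only on $N,p,c_*$, such that for $\rho\le R/4$
$$\osc_{B_\rho}\phi\le C\left[\Big(\frac\rho R\Big)^{\theta_0}\frac{R+\inf_{B_{R/4}}u}{\big(\rho^{p-N}\mu(B_\rho)\big)^{\frac1{p-1}}}\right]^{\theta_1}\osc_{B_R}\phi .$$
\end{lemma}
\begin{proof}
Let $\rho_j=4^{-j}R$, $h_j=\inf_{B_{\rho_j}}u$ and, for $j\ge1$, $d_j=h_j-h_{j-1}+\rho_j$. We apply Lemma \ref{harnack} to $u-h_{j-1}$ in $B_{4\rho_j}$. Part ii), with the connected set $B_{\rho_{j+1}}$, gives $d_{j+1}\le(C_0+1)d_j$. It also shows that $u$ cannot exceed $h_{j-1}+2C_0d_j$ along a whole path from the center to $\partial B_{\rho_j}$.

We fix an integer $L\ge18C_0$ and we call $j$ \emph{good} if $h_{j+L}-h_{j-1}\ge8C_0d_j$. If $j$ is good, then $(u(\rho_jx)-h_{j-1})/(2C_0d_j)$ satisfies \eqref{good} with $\kappa=4^{-L}$. By Lemma \ref{onescale},
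$$\osc_{B_{\rho_{j+L+1}}}\phi\le(1-c)\osc_{B_{\rho_j}}\phi .$$
If $j$ is not good, then $\sum_{i=1}^Ld_{j+i}\le9C_0d_j$, so that $d_{j+i}\le d_j/2$ for some $1\le i\le L$.

Let $J$ be the largest index with $\rho_J\ge\rho$. Starting from $j=1$, we move to $j+L+1$ if $j$ is good and to $j+i$ otherwise, and we stop as soon as $j\ge J-L$. Suppose we make $g$ steps of the first kind and $b$ of the second. Then
$$\osc_{B_\rho}\phi\le(1-c)^g\osc_{B_R}\phi,\qquad d_J\le C_1^{g+1}2^{-b}d_1,\qquad J\le(L+1)(g+b+1),$$
with $C_1=(C_0+1)^{L+1}$. Hence $(2C_1)^{-g-1}\le2^{-J/(L+1)}d_1/d_J$. To conclude we note that $d_1\le R+h_1$ and that, by Lemma \ref{harnack} i), $d_J^{p-1}\ge c\rho^{p-N}\mu(B_\rho)$.
\end{proof}

\section{The approximation scheme}\label{sec:app}

In this section all data are nonnegative measures of mass at most $2M$. For such a measure $\mu$ in $W^{-1,p'}(\Omega)$ we denote by $u[\mu]\in\sob$ the weak solution to \eqref{pb}. It is nonnegative. Testing with its truncations (see \cite[Lemmas 4.1 and 4.2]{b6}) one finds that, for some $q_0>1$, it satisfies
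\begin{equation}\label{apriori}
\io|\nabla T_k(u)|^p\le C(k+1),\qquad\io(u+|\nabla u|)^{(p-1)q_0}\le C .
\end{equation}

\begin{lemma}\label{basic}
Let $u=u[\mu]$, $v=u[\nu]$ and $I=\int_{\{|u-v|<1\}}D(\nabla u,\nabla v)$. Then
$$I\le C|\mu-\nu|(\Omega),\qquad\ee(u,v)\le CI^\theta,\qquad\dd(u,v)\le C\ee(u,v)^\theta .$$
\end{lemma}
\begin{proof}
Let $w=u-v$. Testing with $T_\lambda(w)$ we get $\int_{\{|w|<\lambda\}}D(\nabla u,\nabla v)\le C\lambda|\mu-\nu|(\Omega)$, which contains the first estimate. For $p\ge2$ the second one is the Poincar\'e inequality for $T_1(w)$. For $p<2$ we apply the Poincar\'e inequality in $W^{1,1}_0(\Omega)$ to $T_1(w)\,T_1((2-(u+v)/k)^+)$, with $k\ge1$. By \eqref{apriori} we obtain
$$\ee(u,v)\le C\big(I^{\frac12}k^{\frac12}+k^{-\frac1{p'}}+k^{1-p}\big),$$
and we optimize in $k$.

Finally let $\lambda\le1$. By the H\"older inequality and \eqref{apriori}, the set $\{|w|<\lambda\}$ contributes at most $C\lambda^\theta$ to $\dd(u,v)$. Its complement has measure at most $\ee(u,v)/\lambda$, so it contributes at most $C(\ee(u,v)/\lambda)^{1/q_0'}$. We optimize in $\lambda$.
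\end{proof}

From now on $p$ is as in Section \ref{sec:lin} and $\mu$ is supported in a compact set $K\subset\Omega$. We write $\mu_r=\mu*\varrho_r$, where $\varrho_r$ is a standard mollifier supported in $B_r$, and we take $r$ small depending on $K$. Our aim is to compare $u[\mu_r]$ with $u[\mu_{r/2}]$.

Let $\theta_0$ be given by Lemma \ref{decay}, for the constant $c_*=c_*(N,p,\alpha,\beta)$ arising in Lemma \ref{heavy} below. We set
$$\tau=\min\Big(1,\frac{(p-1)\theta_0}4\Big),\qquad b=\frac{\tau(p-1)}{2N},$$
and we consider the open set
$$\mathcal H=\big\{x:\ \mu(B_\rho(x))>\rho^{N-p+\tau}\ \text{for some }\rho\in[r,r^b]\big\}.$$
We split $\mu=\mu'+\mu''$, with $\mu'=\mu\lfloor_{\mathcal H}$, and we change the two parts one at a time.

\begin{lemma}\label{light}
We have $\ee(u[\mu_r],u[\mu'_r+\mu''_{r/2}])\le Cr^\theta$.
\end{lemma}
\begin{proof}
Let $u,v$ be the two solutions. We can write $\varrho_r-\varrho_{r/2}=\dive\Theta$ with $|\Theta|\le Cr^{1-N}\chi_{B_r}$. So the data differ by $\dive g$, where $g=\mu''*\Theta$.

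Let $g(x)\neq0$. Then $B_r(x)$ contains a point which is not in $\mathcal H$. Hence $|g(x)|\le Cr^{1-p+\tau}$, and both data give mass at most $C\rho^{N-p+\tau}$ to $B_\rho(x)$ for all $\rho\le r^b/3$. By Lemma \ref{wolff} with $R=r^b/6$, and by \eqref{apriori},
$$u(x)+v(x)<k:=Cr^{-\frac{bN}{p-1}}=Cr^{-\frac\tau2}.$$
Since $\|g\|_{L^1}\le Cr$, we also have $\|g\|_{L^{p'}}\le Cr^{\tau/p}$. Testing with $u-v$ we find
$$\alpha\io D(\nabla u,\nabla v)\le\|g\|_{L^{p'}}\big(\|\nabla T_k(u)\|_{L^p}+\|\nabla T_k(v)\|_{L^p}\big)\le Cr^{\frac\tau{2p}},$$
and we conclude by Lemma \ref{basic}.
\end{proof}

\begin{lemma}\label{heavy}
We have $\ee(u[\mu'_r+\mu''_{r/2}],u[\mu_{r/2}])\le Cr^\theta$.
\end{lemma}
\begin{proof}
For $t\in[0,1]$ let $f_t=\mu''_{r/2}+(1-t)\mu'_r+t\mu'_{r/2}$. For $0<\delta\le1$ let
$$a_\delta(x,\xi)=\int\big(a(x,\xi+y)-a(x,y)\big)\varrho_\delta(y)\,dy .$$
By \eqref{a1} and \eqref{a2}, the matrix $\partial_\xi a_\delta$ has ellipticity and norm comparable with $(\delta+|\xi|)^{p-2}$. Let $u_t\ge0$ solve \eqref{pb} with $a_\delta$ and $f_t$ in place of $a$ and $\mu$. It satisfies \eqref{apriori} uniformly in $\delta$. We set
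$$(q,\Lambda)=\Big(\frac{2N}{N-2},\,\delta^{2-p}\Big)\ \text{ if }p>2,\qquad(q,\Lambda)=\Big(\frac{2p}{2-p},\,1\Big)\ \text{ if }p<2,$$
so that $q>2$, and we define $\Gamma(s)=\int_0^s(1+y)^{-q}dy$. We claim that
\begin{equation}\label{claim}
\io|\Gamma(u_1)-\Gamma(u_0)|\le C\Lambda r^\theta .
\end{equation}

To prove \eqref{claim} we may exhaust $\Omega$ by smooth open sets and mollify $a_\delta$ in $x$. Indeed the structure constants are preserved and, by monotonicity, the solutions converge in $\sob$. So we assume that $\Omega$ and $a_\delta$ are smooth. By \cite{li} and the Schauder theory, $u_t$ is then smooth up to the boundary. By the implicit function theorem it is of class $C^1$ in $t$. Moreover $u=u_t$ is a $\delta$-supersolution with flux $a_\delta(x,\nabla u)$, and $\mathsf A=\partial_\xi a_\delta(x,\nabla u)^T$ satisfies the bounds in \eqref{lin}, with $c_*=c_*(N,p,\alpha,\beta)$.

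We first show that, with $d\lambda=(1+u)^{-q}dx$,
\begin{equation}\label{global}
\|\psi\|_{L^q(\lambda)}^2\le C\Lambda\io\omega|\nabla\psi|^2\qquad\forall\psi\in H^1_0(\Omega).
\end{equation}
If $p>2$ this is the Sobolev inequality, because $\omega\ge\delta^{p-2}$. If $p<2$, let $Y=|\nabla\psi|+|\psi||\nabla u|/(1+u)$. Testing the equation of $u$ with $\psi^2/(1+u)$ we get $\io\omega Y^2\le C\io\omega|\nabla\psi|^2$. Moreover
$$\io\Big|\nabla\frac\psi{1+u}\Big|^p\le\Big(\io\omega Y^2\Big)^{\frac p2}\Big(\io\frac{(1+|\nabla u|)^p}{(1+u)^q}\Big)^{1-\frac p2},$$
and the last integral is bounded by \eqref{apriori}. Since $N=2$ and $q=p^*$, \eqref{global} follows.

Let $g$ be smooth with $|g|\le1$, and let $\phi\in H^1_0(\Omega)$ solve $-\dive(\mathsf A\nabla\phi)=g(1+u)^{-q}$. Differentiating the equation of $u_t$ with respect to $t$ we obtain
\begin{equation}\label{dual}
\frac d{dt}\io g\,\Gamma(u_t)=\io\phi\,(\mu'_{r/2}-\mu'_r)\le\int_{\mathcal H}\osc_{B_r(x)}\phi\ d\mu(x).
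\end{equation}
Testing with $(\pm\phi-l)^+$ and using \eqref{global}, we have for $l'>l\ge0$
$$(l'-l)\,\lambda(\{|\phi|>l'\})^{\frac1q}\le C\Lambda\,\lambda(\{|\phi|>l\})^{1-\frac1q}.$$
The lemma of Stampacchia \cite{st} then gives $\|\phi\|_\infty\le C\Lambda|\Omega|^{1-2/q}$. The same argument applies to the Dirichlet problem in a ball $B_R\subset\Omega$. So, in $B_R$, the function $\phi$ differs from a solution to \eqref{lin} by at most $C\Lambda R^{N(1-2/q)}$.

Let $x\in\mathcal H\cap K$, and let $\rho$ be as in the definition of $\mathcal H$. Then $\int_{B_{2\rho}(x)}f_t\ge\rho^{N-p+\tau}$. By \eqref{apriori}, $\inf_{B_{R/4}(x)}u\le CR^{-N/(p-1)}$. Lemma \ref{decay} and the choice of $\tau$ give, if $8\rho\le R\le1$ and $B_R(x)\subset\Omega$,
$$\osc_{B_r(x)}\phi\le C\Lambda\Big(R^{N(1-\frac2q)}+\big(\rho^{\frac{3\theta_0}4}R^{-\theta_0-\frac N{p-1}}\big)^{\theta_1}\Big).$$
We choose $R$ as a small fixed power of $\rho$. As $\rho\le r^b$, the right hand side is at most $C\Lambda r^\theta$. Hence \eqref{dual} implies \eqref{claim}.

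It remains to remove $\delta$. If $p<2$ we let $\delta\to0$. If $p>2$ we have $|a_\delta-a|\le C\delta(1+|\xi|)^{p-2}$. Testing with $T_1(u_t-u[f_t])$ and using \eqref{apriori}, we get $\ee(u_t,u[f_t])\le C\delta^{1/p}$, and we choose $\delta$ as a small power of $r$. In both cases $\io|\Gamma(u[f_1])-\Gamma(u[f_0])|\le Cr^\theta$. Therefore $\ee(u[f_0],u[f_1])\le C(k^qr^\theta+k^{1-p})$ for every $k\ge1$, and we optimize in $k$.
\end{proof}

\section{Proof of the stability results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{teostab}]
Let first $\mu,\nu\in W^{-1,p'}(\Omega)$ be supported in $K$. For small $r$ we have
\begin{equation}\label{step}
\ee(u[\mu_r],u[\mu_{r/2}])\le C_Kr^\theta .
\end{equation}
If $p\ne2$ this follows from Lemmas \ref{light} and \ref{heavy}. If $p=2$, the difference of the two solutions solves a linear uniformly elliptic equation. Then \eqref{step} follows by duality, as in \eqref{dual}, from the De Giorgi Theorem.

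Since $\mu_r\to\mu$ in $W^{-1,p'}(\Omega)$, summing \eqref{step} over dyadic scales we get $\ee(u[\mu],u[\mu_r])\le C_Kr^\theta$. The same holds for $\nu$. Moreover $\|\mu_r-\nu_r\|_{L^1}\le Cr^{-1}\|\mu-\nu\|_*$. We may assume that $\|\mu-\nu\|_*$ is small. Choosing $r=\|\mu-\nu\|_*^{1/2}$ and using Lemma \ref{basic}, we obtain
\begin{equation}\label{energycase}
\ee(u[\mu],u[\nu])\le C_K\|\mu-\nu\|_*^\theta .
\end{equation}

Let now $\mu,\nu,u,v$ be as in the statement. By Definition \ref{ren}, $T_k(u)=u[\mu^k]$ and $T_k(v)=u[\nu^k]$, where $\mu^k,\nu^k$ are nonnegative and converge narrowly to $\mu,\nu$. We fix $\zeta\in C^1_c(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$. We apply \eqref{energycase} to $\zeta\mu^k$ and $\zeta\nu^k$, and we use Lemma \ref{basic}. This gives
$$\dd(T_k(u),T_k(v))\le C_K\|\mu^k-\nu^k\|_*^\theta+C\Big(\io(1-\zeta)\,d(\mu^k+\nu^k)\Big)^\theta .$$
Letting $k\to\infty$ we get \eqref{main}.
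\end{proof}

\begin{proof}[Proof of Corollary \ref{corsing}]
Let $B$ be a ball centered on $\supp f$ with $4B\subset\Omega$, and suppose that $\inf_Bu\le1$. By the weak Harnack inequality, $|B\cap\{u\ge k\}|\le Ck^{1-p}$. So $\int_{B\cap\{u<k\}}H(u)f\ge\frac12H(k)\int_Bf$ for a fixed large $k$. Lemma \ref{harnack} i), applied to $T_k(u)$, then bounds $\inf_Bu$ from below. By compactness $u,v\ge c$ on $\supp f$. Hence we may assume that $H$ is bounded and Lipschitz on $[0,\infty)$.

Let $\tilde v$ be the renormalized solution with datum $H(u)f+H(\infty)\nu_c$. By Theorem \ref{teostab}, $\ee(u,\tilde v)\le C\|\mu_c-\nu_c\|_*^\theta$. The same theorem shows that $\tilde v$ and $v$ are the limits in measure of the solutions with mollified data. We test the two mollified problems with $T_1$ of the difference of their solutions, we apply Lemma \ref{basic} and we pass to the limit. Since $H$ is non-increasing, we get
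\begin{align*}
\ee(\tilde v,v)^{\frac1\theta}&\le C\io T_1(\tilde v-v)\big(H(u)-H(v)\big)f\\
&\le C\io|H(u)-H(\tilde v)|f\le C\ee(u,\tilde v)^{\frac1{m'}}.
\end{align*}
We conclude by the last estimate of Lemma \ref{basic}, which extends to renormalized solutions by truncation.
\end{proof}

\section{Proof of instability in case of the $p$-laplacian}\label{sec:counter}

Here $a(\xi)=|\xi|^{p-2}\xi$ and $p\ne2$. After a translation and a dilation we may assume that $B_{R_0}(0)\subset\Omega$, with $R_0=12\sqrt N$. We take $K=\overline B_{R_0/4}(0)$.

We fix a small $\eta>0$ and we let $\eps=2^{-k}$, with $k\to\infty$. Constants never depend on $k$. The letter $P$ stands for any quantity of the form $C\eps^{-A\eta}$ with $A=A(N,p)$; in particular $k\le P$. We will find two data supported in $K$, with solutions $u_1,u_2\in\sob$, such that
\begin{equation}\label{goal}
|\mu_1|(K)+|\mu_2|(K)\le P,\qquad\|\mu_1-\mu_2\|_*\le C\eps,\qquad\dd(u_1,u_2)\ge1/P .
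\end{equation}
After normalizing the masses by homogeneity, \eqref{holder} and \eqref{goal} force $\theta\le A\eta$. Since $\eta$ is arbitrary, this proves Theorem \ref{teoinstab}.

All the examples are built on a tree. Let $n=N-1$ if $p<2$ and $n=N-2$ if $p>2$. Let $s=N-p-\eta$ in case i) and $s=N-p$ in case ii), so that $0\le s<n$. We define families $\mathcal Q_j$ of $n_j$ dyadic cubes of side $2^{-j}$ in $\RR^n\times\{0\}\subset\RR^N$, starting from $\mathcal Q_0=\{[0,1]^n\}$. If $n_j<2^{js}$, the family $\mathcal Q_{j+1}$ consists of all the children of the cubes of $\mathcal Q_j$. Otherwise it consists of one child of each of them. Then $n_j\approx2^{js}$.

If $Q\in\mathcal Q_j$ has center $c_Q$, let $z_Q=c_Q+2^{-j}e_N$. For $1\le j\le k$, the \emph{edges} of generation $j$ are the segments $[z_Q,z_{\widehat Q}]$, where $Q\in\mathcal Q_j$ and $\widehat Q$ is its parent. Given $0<\rho\le\frac1{100}$, we use the following objects.
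\begin{itemize}
\item For $l=1,2,3$, $S_l$ is the union of the closed $l\rho2^{-j}$-neighborhoods of the edges, $j$ being their generation. These neighborhoods have bounded overlap, and $S_3\subset K\cap\{x_N>\eps/2\}$.
\item On each edge of generation $j$ we choose at most $C$ points $y_i$ with spacing at most $r_i=\rho2^{-j}$, so that $S_1\subset\bigcup_iB_{2r_i}(y_i)\subset S_2$ and $\sum_ir_i^s\le Ck$.
\item $\psi_0$ is a cut-off function equal to one on $S_2$ and to zero outside $S_3$, with $|\nabla\psi_0|\le C/x_N$ on $S_3$.
\item For $Q\in\mathcal Q_j$, $b_Q$ is the ball of center $z_Q-\frac\rho42^{-j}e_{N-1}$ and radius $\frac\rho82^{-j}$, and $\sigma_j$ is the uniform probability measure on $\bigcup_{Q\in\mathcal Q_j}b_Q$.
\item $S_0\subset S_1$ is the union of the convex hulls of the sets $b_Q\cup b_{\widehat Q}$.
\end{itemize}
A star denotes the reflection in $\{x_N=0\}$. Clearly $\|\sigma_k-\sigma_k^*\|_*\le C\eps$. If $p>2$ the edges lie in $\{x_{N-1}=0\}$, and
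\begin{equation}\label{sides}
S_3\subset\{|x_{N-1}|\le4\rho x_N\},\qquad S_0\subset\{x_{N-1}\le-\rho x_N/9\}.
\end{equation}
We apply the Poincar\'e inequality on each convex hull and we average over $\mathcal Q_j$. Since all the cubes of $\mathcal Q_{j-1}$ have the same number of children, this estimates $\int Yd(\sigma_j-\sigma_{j-1})$. Summing over $j$ we get, for $q>1$,
\begin{equation}\label{flow}
\Big|\int Y\,d(\sigma_k-\sigma_0)\Big|^q\le Ck^{q-1}\int_{S_0}x_N^{q+s-N}|\nabla Y|^q .
\end{equation}

The assumption $p\le N-1$ enters through the following lemma.

\begin{lemma}\label{thin}
Let $p\le N-1$ and $s=N-p-\eta$, and let $\rho$ be small enough, independently of $k$. Let $u_T$ be the capacitary potential in $\Omega$ of a compact set $T\subset S_3\cup S_3^*$. Then $1-u_T\ge c\,\eps^\eta$ on $\Omega\cap\{x_N=0\}$.
\end{lemma}
\begin{proof}
Let $g=1-u_T$, $\mu_T=-\Delta_pu_T$ and $x_N=0$. If $|x|\ge R_0/2$ we compare $u_T$ with the potential of $K$ in a large ball. So let $|x|<R_0/2$; all balls will be centered at $x$.

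Let $r\le1$. The ball $\overline B_{2r}$ meets only the tubes with $2^{-j}\le3r$, and at most $C(2^jr)^s$ tubes of each generation. Segments have zero $p$-capacity and $s<N-p$. Hence, by subadditivity,
$$\capa_p(T\cap\overline B_{2r},B_{3r})\le o(1)\,r^{N-p},$$
where $o(1)\to0$ as $\rho\to0$, uniformly in $x,r,k$. In the same way $\capa_p(T,\Omega)=o(1)$.

Let $\bar g(r)=\sup_{B_r}g$. Let $c_0\in(0,1)$ be such that $\inf_{B_1}h\ge c_0\sup_{B_1}h$ for every $p$-harmonic function $h\ge0$ in $B_2$. We fix $L\ge4$ with $L^{-\eta}\le c_0/2$. We claim that, for small $\rho$,
\begin{equation}\label{induction}
\bar g(r)\ge\frac{c_0}2\,\bar g(4r)\quad\Longrightarrow\quad\bar g(r/L)\ge\frac{c_0}2\,\bar g(r).
\end{equation}
By scaling we take $r=\bar g(r)=1$. As $g\ge0$ is a subsolution, it is bounded in $W^{1,p}(B_3)$. Testing with a capacitary function of $T\cap\overline B_2$ we get $\mu_T(B_2)=o(1)$. Let $h$ be the $p$-harmonic replacement of $g$ in $B_2$. Then $g\le h\le2/c_0$, so that $h\ge c_0$ in $B_1$ and
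$$\int_{B_2}D(\nabla h,\nabla g)\le C\int_{B_2}(h-g)\,d\mu_T=o(1).$$
Thus $\|h-g\|_{L^p(B_2)}=o(1)$, and \eqref{induction} follows.

The assumption in \eqref{induction} holds for $r=1$, because $\|u_T\|_{L^p}=o(1)$. The conclusion at $r$ implies the assumption at $r/L$. Hence $\bar g(r)\ge cr^\eta$ for all $r\le1$. Since $g$ is $p$-harmonic in $B_{\eps/2}$, the Harnack inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoinstab} in case $p<2$]
We first find $u,\psi\in\sob$ such that $\mu=-\Delta_pu$ is a measure supported in $K$, nonnegative in case i), and
\begin{equation}\label{plateau}
\begin{gathered}
|\mu|(K)+\|\nabla u\|_{L^p}\le P,\qquad\nabla u=0\ \text{ on }S_0\cup S_0^*,\\
\psi=1\ \text{ on }S_0,\qquad\psi=0\ \text{ on }S_0^*,\qquad|\nabla\psi|\le P|\nabla u| .
\end{gathered}
\end{equation}
In case i) we take $u=u_T$ with $T=S_1\cup S_1^*$, and $\psi=\chi_{\{x_N>0\}}(u-1+\gamma)^+/\gamma$, where $\gamma=c\,\eps^\eta$ is given by Lemma \ref{thin}.

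In case ii) we take $u=\psi=\max_iV_i$, where $V_i$ is the capacitary potential of $\overline B_{2r_i}(y_i)$ in $B_{3r_i}(y_i)$, extended by zero. Let $\bar\mu$ be the sum of the corresponding capacitary measures, whose mass is at most $C\sum_ir_i^{N-p}\le Ck$. Each $V_i$ satisfies $-\Delta_pV_i\le\bar\mu$, and so does their maximum. As $u$ has compact support, $|\mu|(K)\le2\bar\mu(K)$.

For $0<\lambda\le1$ let $\mu_1=\mu+\lambda\sigma_k$ and $\mu_2=\mu+\lambda\sigma_k^*$. By \eqref{flow} with $q=p$, the measures $\sigma_k$ and $\sigma_k^*$ have norm at most $P$ in $W^{-1,p'}(\Omega)$. So $\|\nabla u_i\|_{L^p}\le P$. Setting $I_i=\io D(\nabla u_i,\nabla u)$, we have $I_i\le P\lambda\|\nabla(u_i-u)\|_{L^p}\le P\lambda I_i^{1/2}$. Hence
\begin{equation}\label{cond}
\int_{S_0\cup S_0^*}|\nabla u_i|^p\le I_i\le P\lambda^2 .
\end{equation}
Distinguishing whether $|\xi|\le2|\xi_1|$ or not, one checks that
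$$|a(\xi_1)-a(\xi_2)||\xi|\le C\big(D(\xi_1,\xi_2)^{\frac12}|\xi_1|^{\frac p2}+D(\xi_1,\xi_2)+D(\xi_1,\xi)\big).$$
Let $I=\io D(\nabla u_1,\nabla u_2)\le P$. Testing with $\psi$ and using \eqref{plateau} we obtain
$$\lambda=\io\big(a(\nabla u_1)-a(\nabla u_2)\big)\cdot\nabla\psi\le PI^{\frac12}+P\lambda^2 .$$
So $I\ge\lambda^2/P$, provided $\lambda\le1/P$ for a suitable $P$. Let $w=u_1-u_2$. Testing with $w$ gives $\lambda\int w\,d(\sigma_k-\sigma_k^*)\ge cI$. By \eqref{flow} and \eqref{cond},
$$\int w\,d(\sigma_0-\sigma_0^*)\ge\frac\lambda P-P\lambda^{\frac2p}.$$
As $2/p>1$, a suitable choice of $\lambda$ of the form $1/P$ gives $\|w\|_{L^1}\ge1/P$. Since $\|w\|_{L^p}\le P$, by interpolation $\io|w|^{p-1}\ge1/P$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoinstab} {\rm ii)} in case $p>2$]
Let $V_i$ be the capacitary potential of $\overline B_{r_i/40}(y_i)$ in $B_{2r_i}(y_i)$, and let $u_1=\max_iV_i+\max_iV_i^*$. As before, $\mu_1=-\Delta_pu_1$ has total variation at most $Ck$. By \eqref{sides} the set $S_0$ does not meet the inner balls. So $|\nabla u_1|\ge c/|x_N|$ on $S_0\cup S_0^*$, while $\nabla u_1=0$ wherever $\nabla\psi_0\ne0$.

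Let $\mu_2=\mu_1+\lambda(\sigma_k-\sigma_k^*)$, $w=u_2-u_1$ and $I=\io D(\nabla u_1,\nabla u_2)$. Testing with $\psi_0$ we get $\lambda\le\io|\nabla w|^{p-1}|\nabla\psi_0|\le PI^{1/p'}$. Testing with $w$ and using \eqref{flow} with $q=2$, we find
$$\int w\,d(\sigma_0-\sigma_0^*)\ge\frac{cI}\lambda-PI^{\frac12}\ge I^{\frac12}\Big(\frac{\lambda^{\frac{p'}2-1}}P-P\Big).$$
Since $p'<2$, a suitable choice of $\lambda$ of the form $1/P$ gives \eqref{goal}.
\end{proof}

The last example consists of a conducting core surrounded by an insulating wall, and it needs sources of both signs. To make the datum nonnegative we connect the sinks to the exterior through thin channels.

\begin{proof}[Proof of Theorem \ref{teoinstab} {\rm i)} in case $p>2$]
Now $N\ge4$, and $\rho$ is fixed by Lemma \ref{thin}. Let $0<\kappa\le\frac1{40}$. The constants $c,C$ do not depend on $\kappa$ unless this is indicated, while $P$ may depend on it. Let $Z_i(\kappa)$ be the open $\kappa r_i$-neighborhood of the half-line $y_i+[0,\infty)e_{N-1}$. We set
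$$T=\Big(S_3\setminus\bigcup_iZ_i(\kappa)\Big)\cup\bigcup_{Q\in\mathcal Q_k}\overline{b_Q^*},\qquad g_0=1-u_T .$$

\emph{Step 1: the unperturbed solution.} Let $y_i$ be of generation $j$. We join it to $y_i+2^{-j}e_{N-1}$, and then vertically to $\{x_N=0\}$. By \eqref{sides} this path stays at distance at least $\kappa r_i$ from $T$. Lemma \ref{thin} and a Harnack chain give
\begin{equation}\label{lower}
g_0\ge c_\kappa\eps^\eta\quad\text{on }B_{\kappa r_i/2}(y_i).
\end{equation}
In the same way $g_0\ge\gamma:=c\,\eps^\eta$ on $\partial(2b_Q^*)$ for $Q\in\mathcal Q_k$.

Let $\beta_0=\frac{N-p}{p-1}$ and $\tau>0$. We define
$$G_i(x)=\tau r_i^{-\frac\eta{p-2}}\Big(\Big(\frac{2r_i}{\max(|x-y_i|,\kappa r_i/4)}\Big)^{\beta_0}-1\Big)^+,\qquad u=1-\max\big(g_0,\max_iG_i\big).$$
Each $G_i$ is a subsolution outside $\overline B_{\kappa r_i/4}(y_i)$. If $\tau\le1/P$ for a suitable $P$, then \eqref{lower} shows that $u=1-g_0$ on all the balls $B_{\kappa r_i/2}(y_i)$. So $1-u$ is locally a maximum of subsolutions. Hence $\mu=-\Delta_pu$ is nonnegative. It is supported in $K$, and its mass is bounded because $0\le u\le1$.

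Almost everywhere on $T$ we have $1-u=\max_iG_i$. By \eqref{sides}, $S_0$ does not meet the sets $Z_i(2\kappa)$. As $S_0\subset\bigcup_iB_{2r_i}(y_i)$, we obtain
\begin{equation}\label{core}
|\nabla u|^{p-2}\ge c\,\tau^{p-2}x_N^{2+s-N}\quad\text{on }S_0 .
\end{equation}

\emph{Step 2: the loss through the channels is small.} Let $\psi=\psi_0\min_i\psi_i$, where $\psi_i$ is a cut-off function equal to zero on $Z_i(\kappa)$ and to one outside $Z_i(2\kappa)$, with $|\nabla\psi_i|\le1/(\kappa r_i)$. Then $\psi=1$ on $S_0$ and $\{\psi>0\}\subset T$. We claim that
\begin{equation}\label{leak}
\io|\nabla\psi|^p\le C_\kappa,\qquad\io|\nabla u|^{p-2}|\nabla\psi|^2\le\ell(\kappa)\,k\,\tau^{p-2},\qquad\lim_{\kappa\to0}\ell(\kappa)=0 .
\end{equation}
The first bound follows from $\sum_ir_i^{N-p}\le C$. For the second one, we note that $\nabla u=0$ on $\{\psi>0\}\setminus S_2$, so only the gradients $\nabla\psi_i$ contribute. Since $p<N$ and $N\ge4$, we can fix $b$ such that
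$$\max\big(1,(\beta_0+1)(p-2)\big)<b<N-2 .$$
The set $Z_i(2\kappa)$ meets at most $C$ balls $B_{2r_{i'}}(y_{i'})$, all with $r_{i'}\approx r_i$. On each of them $|\nabla G_{i'}|^{p-2}\le C\tau^{p-2}r_i^{2-p-\eta}(r_i/|x-y_{i'}|)^b$. The integral of $|x|^{-b}$ over any infinite cylinder of radius $2\kappa$ is at most $C\kappa^{N-b}$. So the index $i$ contributes at most $C\kappa^{N-2-b}\tau^{p-2}r_i^s$, and \eqref{leak} follows.

\emph{Step 3: a mass placed outside the tree has a small effect.} We test the equation of $u$ with $(\gamma-g_0)^+\chi_{2b_Q^*}$. This gives $\mu(\overline{b_Q^*})\ge c\gamma^{p-1}\eps^{N-p}$ for $Q\in\mathcal Q_k$. Hence the probability measure
$$\sigma'=\frac1{n_k}\sum_{Q\in\mathcal Q_k}\frac{\mu\lfloor_{\overline{b_Q^*}}}{\mu(\overline{b_Q^*})}$$
satisfies $\sigma'\le P\mu$ and $\|\sigma_k-\sigma'\|_*\le C\eps$. We choose
$$\mu_1=\mu+\tau^{p-1}\sigma_k,\qquad\mu_2=\mu+\tau^{p-1}\sigma' .$$
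By comparison and homogeneity,
\begin{equation}\label{outside}
u_2\le(1+P\tau^{p-1})^{\frac1{p-1}}u\le u+P\tau^{p-1}.
\end{equation}

\emph{Step 4: a mass placed inside is felt at the root.} By comparison $u_1\ge u$. For $\iota>0$ let
$$w=u_1-u+\iota,\qquad Y=\log^+(\tau/w),\qquad W=|\nabla u|^{p-2}+|\nabla w|^{p-2}.$$
We test the difference of the equations of $u_1$ and $u$ with $\psi^p(1/w-1/\tau)^+$. We obtain
$$\tau^{p-2}\int(e^Y-1)\,d\sigma_k+c\io\psi^pW|\nabla Y|^2\le C\io\psi^{p-1}W|\nabla Y||\nabla\psi| .$$
On $\{Y>0\}$ we have $|\nabla w|=w|\nabla Y|$ and $w<\tau$. By the Young inequality, the right hand side is at most
$$\frac c2\io\psi^pW|\nabla Y|^2+C\io|\nabla u|^{p-2}|\nabla\psi|^2+C\tau^{p-2}\io|\nabla\psi|^p .$$
Using \eqref{core} and \eqref{leak} we deduce
$$\int Yd\sigma_k+\int_{S_0}x_N^{2+s-N}|\nabla Y|^2\le C\ell(\kappa)k+C_\kappa .$$
Now we use \eqref{flow} with $q=2$ and we fix $\kappa$ small. For large $k$ we get $\int Yd\sigma_0\le\eta k\log2$. Since $w\ge\tau e^{-Y}$, the Jensen inequality gives $\int w\,d\sigma_0\ge\tau\eps^\eta$. We let $\iota\to0$ and we recall \eqref{outside}. Then
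$$\int(u_1-u_2)\,d\sigma_0\ge\tau\eps^\eta-P\tau^{p-1}.$$
As $p>2$, a suitable choice of $\tau$ of the form $1/P$ proves \eqref{goal}.
\end{proof}

\section{Proof of instability when $p>4$}\label{sec:four}

If $p>4$, a function may vary along an insulating wall. The mechanism is that of Whitney's function \cite{w}, which is not constant on an arc of critical points.

\begin{proof}[Proof of Theorem \ref{teofour}]
We fix $1<d<2$ such that $b:=(p-2)(1-1/d)>1$.

\emph{Step 1: the operator.} The Koch curve of dimension $d$ has a bi-H\"older parametrization (see \cite{as}). Blowing it up at its central vertex, we get $\gamma:\RR\to\mathbb C$ such that
$$|\gamma(s)-\gamma(s')|\approx|s-s'|^{\frac1d},\qquad\gamma(-s)=-\overline{\gamma(s)},\qquad\gamma(0)=0,$$
and $\operatorname{Re}\gamma(s)>0$ for $s>0$. Its image is a quasicircle. We extend $\gamma$ to a quasiconformal map $f$ of the plane in the classical way (see \cite[Chapter IV]{ah}). On the upper and on the lower half-plane we set $f=\varphi\circ h$. Here $\varphi$ is a conformal map onto the corresponding side of the curve, fixing $0$ and $\infty$, and $h$ is the Beurling--Ahlfors extension of $\varphi^{-1}\circ\gamma$.

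Both maps commute with $z\mapsto-\bar z$, and $h$ is bi-Lipschitz for the hyperbolic metric. By the Koebe Theorem and by quasisymmetry,
$$|Df(z)|\approx|\operatorname{Im}z|^{\frac1d-1},\qquad|f(z)|\approx|z|^{\frac1d}.$$
For $\operatorname{Re}z>0$ we also have $\operatorname{Re}f(z)=\frac12|f(z)-f(-\bar z)|\approx|z|^{\frac1d-1}\operatorname{Re}z$.

For $x=(x',x_N)\ne0$ we define $r>0$ and $|\vartheta|\le\frac\pi2$ by $f(r^de^{i\vartheta})=|x'|+ix_N$, and we set $\varsigma=|\sin\vartheta|^{1-1/d}$. The functions $r,\vartheta$ are locally Lipschitz, and
$$r\approx|x|,\qquad|x'|\approx r\cos\vartheta,\qquad|\nabla r|\approx\varsigma,\qquad|\nabla\vartheta|\approx\varsigma/r .$$
Let $\Xi(\vartheta)=\cos^{N-2}\vartheta\,|\sin\vartheta|^b$ and $F=|x'|^{2-N}\Xi(\vartheta)\nabla^\perp\vartheta$. Here $\perp$ is the rotation by a right angle in the meridian half-plane, oriented so that $F\cdot\nabla r\ge0$. By quasiconformality,
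$$|F|\approx r^{1-N}\varsigma^{p-1},\qquad F\cdot\nabla r\approx r^{1-N}\varsigma^p .$$
The field $F$ is divergence free away from the axis and, being locally bounded, in all of $\RR^N\setminus\{0\}$. The image of the measure $F\cdot\nabla r\,dx$ under $(r,\vartheta)$ is $c_N\Xi(\vartheta)\,dr\,d\vartheta$. Lemma \ref{matrix} provides $\mathsf M$ such that $a(x,\nabla r)=r^{N-1}F$. We take $\Omega=\{r<1\}$.

\emph{Step 2: the data.} Let $\eps=2^{-k}$, $\chi(t)=T_1((t/\eps-1)^+)$ and
$$u=\int_r^1\big(\chi(t)t^{1-N}\big)^{\frac1{p-1}}dt .$$
Then $a(x,\nabla u)=-\chi(r)F$, so $u$ solves \eqref{pb} with $\mu=\chi'(r)F\cdot\nabla r\ge0$. The mass of $\mu$ does not depend on $k$. For $0<\lambda<1$ let $\nu=(1+\lambda\operatorname{sign}\vartheta)\mu$, and let $v$ be the corresponding solution. The two data have the same mass and are supported in $\{r\le2\eps\}$. Hence $\|\mu-\nu\|_*\le C\eps$.

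By comparison, $|v-u|\le\lambda u$. Let $\beta_0=\frac{N-p}{p-1}$ and $A_R=\{R/2<r<R\}$, for $\eps\le R\le1$. On $A_R$ we have $u\le CkR^{-\beta_0}$. Testing with the truncation of $v-u$ at the level $C\lambda kR^{-\beta_0}$ we get
\begin{equation}\label{shell}
\int_{A_R}D(\nabla u,\nabla v)\le C\lambda^2kR^{-\beta_0}.
\end{equation}

\emph{Step 3: the extra flux does not cross the wall $\{\vartheta=0\}$.} For $0<h<1$ let $\Psi=T_1(\vartheta^+/h)\zeta(r)$. Here $\zeta$ is piecewise affine, equals one on $[\eps,\frac12]$ and vanishes outside $(\frac\eps2,1)$. Since $\nabla u=0$ on $\{r<\eps\}$, for $\eps\le R\le\frac12$ we have
$$\int_{A_R}|\nabla u|^{p-2}|\nabla\Psi|^2\le CR^{\beta_0}h^{-2}\int_0^h\Xi\le CR^{\beta_0}h^{b-1},\qquad\int_{A_R}|\nabla\Psi|^p\le Ch^{-p}R^{N-p}.$$
Let $G=a(x,\nabla v)-a(x,\nabla u)$. It satisfies
$$|G|\le C|\nabla u|^{\frac{p-2}2}D(\nabla u,\nabla v)^{\frac12}+CD(\nabla u,\nabla v)^{\frac1{p'}}.$$
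Using \eqref{shell} and summing over the dyadic values of $R$, we find
$$c\lambda\le\io\Psi\,d(\nu-\mu)=\io G\cdot\nabla\Psi\le Ck^2\big(\lambda h^{\frac{b-1}2}+\lambda^{\frac2{p'}}h^{-1}\big)+\frac Ch\int_{A_1}|G| .$$
We have $b>1$ and $2/p'>1$. So we can choose first $h$ and then $\lambda$ as negative powers of $k$, in such a way that the first term on the right hand side is at most $c\lambda/2$ for large $k$. By \eqref{a2} and \eqref{apriori} we conclude that
$$c\lambda h\le\io|G|\le C\dd(u,v)^{\frac1{p-1}}.$$
Thus $\dd(u,v)$ is bounded from below by a negative power of $k$, while $\|\mu-\nu\|_*\le C2^{-k}$. This excludes \eqref{holder}.
\end{proof}

\end{document}
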